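\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ff}{\boxtimes}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\spt}{\operatorname{spt}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{The rate of Fourier decay of multiplicative convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_1,\dots,\mu_n$ be probability measures on $[1,2]$, where $\mu_j$ has finite $s_j$-energy and $\eta=s_1+\dots+s_n-1>0$. Orponen, de Saxc\'e and Shmerkin showed that their multiplicative convolution has power Fourier decay, with a non-explicit exponent. We show that every exponent below $3^{1-n}\eta$ is admissible, with a constant controlled by the energies. Such an estimate is optimal up to the base of the exponential: if the $s_j$ are equal and $\eta\le1$, it fails for exponents above $Ce^{-cn}\eta$. The examples come from units in number fields of large degree.
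\end{abstract}

\maketitle

\section{Introduction}

The multiplicative convolution $\mu_1\ff\cdots\ff\mu_n$ of measures on $\R$ is the image of $\mu_1\times\dots\times\mu_n$ under $(x_1,\dots,x_n)\mapsto x_1\cdots x_n$. Bourgain \cite{Bo10} proved that a long enough multiplicative convolution of a Frostman measure has power Fourier decay, and Orponen, de Saxc\'e and Shmerkin \cite{OSS} found how many factors are needed. To state their result, define the \emph{$s$-energy at scale $\delta$} by
\[
I_s^\delta(\mu)=\iint\max\{|x-y|,\delta\}^{-s}\,d\mu(x)\,d\mu(y).
\]
This is at most the usual $s$-energy. For $s<1$ it is comparable to the energy of $\mu$ mollified at scale $\delta$, which is the definition used in \cite{OSS}. Throughout the paper, $n\ge2$, $s_1,\dots,s_n\in(0,1]$, and
\[
\eta:=s_1+\dots+s_n-1>0 .
\]

\begin{thm}[{\cite[Theorem 1.5]{OSS}}]\label{oss}
There are $\tau,\epsilon,\delta_0>0$, depending on $s_1,\dots,s_n$, with the following property. If $\delta\le\delta_0$ and $\mu_1,\dots,\mu_n$ are probability measures on $[-1,1]$ with $I^\delta_{s_j}(\mu_j)\le\delta^{-\epsilon}$, then
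\[
|(\mu_1\ff\cdots\ff\mu_n)^\wedge(\xi)|\le|\xi|^{-\tau},\qquad \delta^{-1}\le|\xi|\le2\delta^{-1}.
\]
\end{thm}

For $n\ge3$ the proof gives no value of $\tau$, and we are not aware of any explicit exponent valid down to the threshold $\eta=0$. Let $\tau^*=\tau^*(s_1,\dots,s_n)$ be the supremum of the exponents for which Theorem~\ref{oss} holds with some $\epsilon,\delta_0$, and write $\tau_n^*(s)$ when all $s_j$ equal $s$. The purpose of this paper is to find the size of $\tau^*$. Our first result is the lower bound.

\begin{thm}[Explicit Fourier decay]\label{main}
Let
\[
\tau_0=\frac{\eta}{2\cdot3^{n-2}}\quad\text{if }\eta\le\max_js_j,\qquad\quad \tau_0=\frac{\eta}{3^{n-1}}\quad\text{otherwise.}
\]
For every $\tau\in(0,\tau_0)$ there is $C=C(\tau,s_1,\dots,s_n)$ such that all finite Borel measures $\mu_1,\dots,\mu_n$ on $[1,2]$ satisfy
\begin{equation}\label{eq:main}
|(\mu_1\ff\cdots\ff\mu_n)^\wedge(\xi)|\le C|\xi|^{-\tau}\prod_{j=1}^nI_{s_j}^{1/|\xi|}(\mu_j)^{1/2},\qquad|\xi|\ge1.
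\end{equation}
If also $\tau<\frac12\min_js_j$, the same holds for measures on $[-1,1]$. In particular, $\tau^*\ge\min\{\tau_0,\frac12\min_js_j\}$.
\end{thm}

Arithmetic and geometric progressions only show that $\tau_n^*(s)\le\eta/n$, see Example~\ref{ex:gp}. One might therefore expect the exponential loss in $n$ to be an artefact of the proof. Our second result shows that it is not.

\begin{thm}[Exponential upper bound for the decay exponent]\label{second}
There are absolute constants $c,C>0$ such that for all $n\ge2$ and $s\in(1/n,1]$,
\[
\tau_n^*(s)\le C\min\{ns-1,1\}\exp\Big(-\frac{c}{ns^2}\Big).
\]
\end{thm}

Together with Examples~\ref{ex:ap} and~\ref{ex:gp}, the two theorems give the following.

\begin{cor}\label{cor}
With $s_{\min}=\min_js_j$, one always has
\[
\min\{3^{1-n}\eta,\tfrac12s_{\min}\}\le\tau^*\le\min\{\tfrac12\eta,\tfrac12s_{\min}\}.
\]
For equal exponents, and with absolute constants $c,C>0$,
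\begin{align*}
3^{1-n}(ns-1)&\le\tau_n^*(s)\le Ce^{-cn}(ns-1), && \tfrac1n<s\le\tfrac2n,\\
\tfrac16(3s-1)&\le\tau_3^*(s)\le\tfrac13(3s-1), && \tfrac13<s\le\tfrac12 .
\end{align*}
\end{cor}

\begin{remark}
For measures on $[1,2]$ with $s_j=s$, the exponent $\exp(-C/s)$ was obtained in \cite[Theorem 1.14]{OSS} when $n\ge C/s$, with $C$ a large constant. Applying Theorem~\ref{main} to $\lfloor1/s\rfloor+2$ of the factors gives the exponent $s3^{-1-1/s}$ as soon as $n\ge1/s+2$. When $ns^2$ is small, the examples behind Theorem~\ref{second} are supported on $[1,2]$. So the exponential dependence on $1/s$ in \cite[Theorem 1.14]{OSS} cannot be avoided with $O(1/s)$ factors.
\end{remark}

\begin{remark}
We do not determine the base of the exponential, or the exact value of $\tau_3^*(s)$. Our bounds also do not match when $ns\to\infty$. In particular, we leave open whether the exponent becomes polynomial in $s$ once $n\ge s^{-2}$.
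\end{remark}

Like the arguments of \cite{OSS}, and of Bourgain \cite{Bo09} in prime fields, the proof of Theorem~\ref{main} merges two factors at a time. Its one deep input is an incidence estimate of Demeter and O'Regan \cite{DO}, stated below as Theorem~\ref{thm:DO}. That estimate extends a theorem of Demeter and Wang \cite{DW}, and rests on the Furstenberg set estimates of \cite{OS,RW,WW}. We use it to count approximately collinear triples in a Cartesian product. The discrete version of this count goes back to Elekes and Ruzsa \cite{ER}, and the fractal version can be seen as an $L^2$ form, for product measures, of the radial projection theorem of \cite{OSW}. Counts of this type were applied to trilinear sums in prime fields in \cite{PS,Mac}.

The sets in Theorem~\ref{second} are modelled on the counterexample of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} to the sum-product conjecture, itself inspired by the disproof of the unit distance conjecture \cite{A+}. The same fields were used in harmonic analysis in \cite{C+}. What we add is non-concentration at all scales, and a way of producing a large Fourier coefficient.

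\subsection*{Notation}
We write $\ee(x)=e^{-2\pi ix}$, and $\|\mu\|$ for the total mass of $\mu$. Constants implicit in $\lesssim$ and $\sim$ may depend on $n$ and the exponents. The notation $A\lessapprox B$ means that $A\lesssim_\epsilon\delta^{-\epsilon}B$ for every $\epsilon>0$, where $\delta\in(0,1]$ is the smallest scale in the argument. Dyadic intervals and squares are half-open, and $\cD_\delta$ is the family of dyadic intervals of length $\delta$. A finite measure $\mu$ on $\R$ is \emph{$(\delta,s)$-Frostman} if $\mu(I)\le|I|^s$ for all intervals $I$ of length $|I|\ge\delta$.

\subsection*{Sketch of proof of Theorem~\ref{main}}
Take $n=3$. For fixed $z$, consider the operator $T\colon L^2(\mu_1)\to L^2(\mu_2)$ with kernel $\ee(\xi xyz)$. We bound $\|T\|^6$ by the trace of $(T^*T)^3$, a familiar device that also appears in \cite{GM}. This trace is the average of $|\widehat{U}_p(\xi z)|^2$ over $p=(x_0,y_0)$, where $U_p$ is the distribution of the \emph{pinned product} $(x-x_0)(y-y_0)$. Coincidences between pinned products correspond to collinear triples. Counting these shows that, away from the origin, $U_p$ has dimension $s_1+s_2$ in the sense of energy. The case $n=2$ then bounds the $\mu_3$-average of the trace by roughly $|\xi|^{-\eta}$, which gives the exponent $\eta/6$. Each further factor costs one more cube.

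\subsection*{Sketch of proof of Theorem~\ref{second}}
A suitable field of degree $d$ has $e^{d}$ units whose conjugates have bounded logarithms. They support an $s$-dimensional measure down to the scale $e^{-d/s}$. In a product of $n$ random units, the logarithm of each conjugate is a random walk. So in a sum of $m$ such products, where $\log m\le n$, a typical conjugate has size $\exp O(\sqrt{n\log m})$. The sum is therefore concentrated on $\exp O(d\sqrt{n\log m})$ algebraic integers. This is fewer than $e^{d/s}$ for $m=\exp(c/(ns^2))$, and that rules out a decay exponent much larger than $1/m$.

\bigskip
We end the introduction with the elementary upper bounds. To prove $\tau^*\le\theta$, it is enough to find arbitrarily large $\xi$, and probability measures depending on $\xi$, such that
\begin{equation}\label{eq:crit}
I^{1/\xi}_{s_j}(\mu_j)\lesssim\log\xi\qquad\text{and}\qquad|(\mu_1\ff\cdots\ff\mu_n)^\wedge(\xi)|\gtrsim\xi^{-\theta}.
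\end{equation}
The first condition holds if $\mu_j(I)\lesssim|I|^{s_j}$ whenever $1/\xi\le|I|\le1$.

\begin{example}\label{ex:ap}
We have $\tau^*\le\frac12\min\{\eta,s_{\min}\}$. Assume $s_1=s_{\min}$, and let $\mathcal L$ be Lebesgue measure on $[1,2]$. Let $\mu_1$ consist of an atom of mass $\lambda=\xi^{-s_1/2}$ at $0$ together with $(1-\lambda)\mathcal L$, and let $\mu_j=\mathcal L$ for $j\ge2$. The Fourier transform in \eqref{eq:crit} is $\lambda+O(1/\xi)$, so $\tau^*\le s_1/2$.

If $\eta<s_1$, take $R$ large, $N_1=\lceil R^{s_1-\eta}\rceil$, $N_j=\lceil R^{s_j}\rceil$ for $j\ge2$, and $\xi=N_1\cdots N_n\sim R$. Let $\mu_j$ be uniform on $N_j^{-1}\Z\cap[1,2)$, so that $I^{1/\xi}_{s_j}(\mu_j)\lesssim\xi^{s_j}/N_j+\log\xi$. Now replace $\mu_1$ by $\lambda\mu_1+(1-\lambda)\mathcal L$ with $\lambda=\xi^{-\eta/2}$. The Fourier transform is again $\lambda+O(1/\xi)$, and \eqref{eq:crit} holds with $\theta=\eta/2$.
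\end{example}

\begin{example}\label{ex:gp}
We have $\tau_n^*(s)\le\eta/n$. By Example~\ref{ex:ap} we may assume $s<1$. As in a construction of Balog and Wooley \cite{BW}, we multiply an arithmetic progression by a geometric one. Let $N$ be a large integer, $R=N^n$, $V=\lceil R^{\eta/n}\rceil$ and $h_0=1/(100NV)\sim R^{-s}$. For $h\in[h_0,2h_0]$, let $\mu$ be uniform on the points
\[
e^{hv}a/N,\qquad a\in\Z\cap[N,\tfrac32N],\quad v\in\Z\cap[0,V).
\]
There are $\sim R^s$ points, and they are $\gtrsim R^{-s}$ apart. Let $k$ be the most likely value of $v_1+\dots+v_n$, and $p_l$ the probability of the value $k+l$. Then $p_0\ge1/(nV)$ and $p_l\le1/V$. At $\xi=Re^{-hk}\sim R$,
\[
(\mu\ff\cdots\ff\mu)^\wedge(\xi)=p_0+\sum_{0<|l|<nV}p_l\,\E\,\ee(a_1\cdots a_ne^{hl}).
\]
As a function of $h$, each phase has a monotone derivative of size $\gtrsim R|l|$. So the average of the last sum over $h$ is $O(V^{-1}R^{s-1}\log R)=o(1/V)$. For some $h$, \eqref{eq:crit} therefore holds with $\theta=\eta/n$.
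\end{example}

\section{The base case $n=2$}

The induction starts from a standard mean square estimate.

\begin{proposition}\label{base}
Let $s,t,\delta\in(0,1]$. If $\mu$ is a finite measure on $[-4,4]$ and $\nu$ is a $(\delta,t)$-Frostman measure on $[1,2]$, then
\[
\int|\widehat\mu(y/\delta)|^2\,d\nu(y)\lesssim\delta^{s+t-1}I_s^\delta(\mu).
\]
\end{proposition}

\begin{proof}
For a unit interval $J$ we have $\nu(\delta J)\le\delta^t$ and $\sup_J|\widehat\mu|^2\lesssim\int_J(|\widehat\mu|^2+|\widehat\mu'|^2)$. Fix an integrable $\varphi\ge\mathbf 1_{[-3,3]}$ with $\spt\widehat\varphi\subset[-1,1]$. Summing over $J$, and then expanding the squares, bounds the integral by a constant times
\[
\delta^t\int\varphi(\delta\zeta)\big(|\widehat\mu(\zeta)|^2+|\widehat\mu'(\zeta)|^2\big)\,d\zeta\lesssim\delta^{t-1}(\mu\times\mu)\{|x-x'|\le\delta\}\le\delta^{s+t-1}I^\delta_s(\mu).\qedhere
\]
\end{proof}

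The next lemma lets us pass from energy bounds to Frostman conditions.

\begin{lemma}\label{split}
A finite measure $\mu$ on $[-4,4]$ is a sum of $\lessapprox1$ terms $c_k\nu_k$, where $c_k>0$, $\nu_k$ is a $(\delta,s)$-Frostman measure on $\spt\mu$, and $c_k^2\|\nu_k\|\le2I_s^\delta(\mu)$.
\end{lemma}

\begin{proof}
On $[-4,4]$, the potential $f(x)=\int\max\{|x-y|,\delta\}^{-s}\,d\mu(y)$ lies between $\|\mu\|/8$ and $\|\mu\|/\delta$. Let $A_k=\{2^{k-1}<f\le2^k\}$. If an interval $I$ with $|I|\ge\delta$ meets $A_k$, then $\mu(I)\le2^k|I|^s$. Also $2^k\mu(A_k)\le2I_s^\delta(\mu)$. Take $c_k=2^k$ and $\nu_k=2^{-k}\mu|_{A_k}$.
\end{proof}

\section{Collinear triples and the energy of pinned products}

In this section $s,t>0$, $\sigma=s+t\le1$, and $\omega=\mu\times\nu$, where $\mu$ is $(\delta,s)$-Frostman and $\nu$ is $(\delta,t)$-Frostman. For $p=(x_0,y_0)$ let
\[
W_p=\{(x,y):1<|x-x_0|\le2,\ 1<|y-y_0|\le2\},
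\]
and let $\Pi_p$ be the image of $\omega|_{W_p}$ under $(x,y)\mapsto(x-x_0)(y-y_0)$. It is a measure on $[-4,4]$. Our goal is the following estimate, which replaces the flattening lemma of \cite{OSS} and needs no further additive convolutions.

\begin{lemma}[Energy of pinned products]\label{pinned}
We have $\int I_\sigma^\delta(\Pi_p)\,d\omega(p)\lessapprox\|\omega\|$.
\end{lemma}

The statement is symmetric in $\mu$ and $\nu$, so we assume $s\le t$. Increasing $\delta$ by a factor less than $2$, we also assume that $\delta$ is dyadic.

A subset of $\delta\Z$, or a family of dyadic $\delta$-squares, is a \emph{Katz--Tao $(\delta,s,K)$-set} if every ball of radius $r\ge\delta$ meets at most $K(r/\delta)^s$ of its members. Put $\Omega=[-6,6)^2$. To a point $p=(x,y)$ we associate the line $\ell_p=\{(a,b):b=y-xa\}$.

\begin{thm}[Demeter--O'Regan {\cite[Theorem 1.3]{DO}}]\label{thm:DO}
Let $0<s\le t$, $\sigma=s+t\le1$ and $K,K_1,K_2\ge1$. Let $A,B\subset\delta\Z\cap[-3,3]$ be Katz--Tao $(\delta,s,K_1)$- and $(\delta,t,K_2)$-sets respectively, and let $\cQ$ be a family of dyadic $\delta$-squares in $\Omega$. For each $p\in A\times B$, let $Y(p)\subset\cQ$ be a Katz--Tao $(\delta,\sigma,K)$-set of squares meeting the $10\delta$-neighbourhood of $\ell_p$. Then
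\[
\sum_{p\in A\times B}|Y(p)|\lessapprox K^{1/3}(K_1K_2)^{2/3}\big(\delta^{-\sigma}|A||B|\big)^{1/3}|\cQ|^{2/3}.
\]
\end{thm}

In \cite{DO} this is stated in the unit square, for the more general quasi-product families of tubes; the two normalisations differ by a fixed rescaling. We need a version for measures. Write $\cQ(p)=\{Q\in\cQ:Q\cap\ell_p\ne\emptyset\}$.

\begin{lemma}\label{weighted}
Suppose that $\spt\omega\subset[-3,3]^2$. Let $\cQ$ be a family of dyadic $\delta$-squares in $\Omega$ such that $\cQ(p)$ is a Katz--Tao $(\delta,\sigma,K)$-set for every $p\in\spt\omega$, where $K\ge1$. Then
\[
\int|\cQ(p)|\,d\omega(p)\lessapprox\big(K\delta^\sigma\|\omega\|\big)^{1/3}|\cQ|^{2/3}.
\]
\end{lemma}

\begin{proof}
For $i\ge0$, consider the intervals $I\in\cD_\delta$ with $2^{-i-1}\delta^s<\mu(I)\le2^{-i}\delta^s$. Let $A_i$ be the set of their left endpoints and $m_i$ their total mass. Then $A_i$ is a Katz--Tao $(\delta,s,O(2^i))$-set. Define $B_j$ and $m_j'$ from $\nu$ and $t$ in the same way.

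In each $\delta$-square with lower left corner in $A_i\times B_j$, choose a point of $\spt\omega$ maximising $|\cQ(p)|$, and assign the family $\cQ(p)$ to that corner. By Theorem~\ref{thm:DO}, these squares contribute
\[
\lessapprox2^{-i-j}\delta^\sigma K^{1/3}2^{2(i+j)/3}\big(\delta^{-\sigma}|A_i||B_j|\big)^{1/3}|\cQ|^{2/3}\lesssim\big(K\delta^\sigma m_im_j'\big)^{1/3}|\cQ|^{2/3}
\]
to the integral. Now $m_i=0$ unless $2^{-i}\delta^s\le2\|\mu\|$, and $m_i\lesssim\min\{\|\mu\|,2^{-i}\delta^{s-1}\}$. Hence $\sum_im_i^{1/3}\lessapprox\|\mu\|^{1/3}$. The same holds for $\nu$, and the lemma follows.
\end{proof}

Let $a(p,q)$ denote the slope of the line through $p$ and $q$. In the next proof, a stopping time argument supplies the Katz--Tao hypothesis of Lemma~\ref{weighted}.

\begin{lemma}[Collinear triples]\label{triples}
Let $S_1,S_2$ be dyadic squares of side $\frac14$ such that both coordinates of $p-q$ have modulus in $[\frac12,\frac52]$ for all $p\in S_1$, $q\in S_2$. Put $\omega_i=\omega|_{S_i}$ and $m=\|\omega_1\|+\|\omega_2\|$. Then
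\[
\int\sum_{J\in\cD_\delta}\omega_2\{q:a(p,q)\in J\}^2\,d\omega_1(p)\lessapprox\delta^\sigma m .
\]
\end{lemma}

\begin{proof}
After a translation, $S_1=[0,\frac14)^2$ and $S_2\subset[-3,3]^2$. Each $\omega_i$ is a product of Frostman measures, and $\|\omega_i\|\le1$. For $p\in S_1$ and $q\in S_2$, the lines $\ell_p$ and $\ell_q$ cross at an angle $\gtrsim1$, in a point $z(p,q)\in\Omega$ with first coordinate $a(p,q)$.

In the rest of the proof, squares are dyadic subsquares of $\Omega$ with side in $[\delta,1]$. For a square $Q$ of side $r$, and for $z\in\Omega$, set
\[
w_i(Q)=\omega_i\{p:\ell_p\cap Q\ne\emptyset\},\qquad D(Q)=r^{-\sigma}\max_{i=1,2}w_i(Q),\qquad M(z)=\max_{Q\ni z}D(Q).
\]
Note that $M\le\delta^{-1}$. We claim that
\begin{equation}\label{eq:weak}
(\omega_1\times\omega_2)\{(p,q):M(z(p,q))>\lambda\}\lessapprox m/\lambda,\qquad1\le\lambda\le\delta^{-1}.
\end{equation}

The left side is at most $\sum w_1(Q)w_2(Q)$, summed over the maximal squares with $D(Q)>\lambda$. Unit squares have $D\le1$, so each of these maximal squares has a parent with $D\le\lambda$. It follows that
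\begin{equation}\label{eq:stop}
D(Q')\le2\lambda\quad\text{whenever $Q'$ contains, or equals, a maximal square.}
\end{equation}
It is enough to treat the maximal squares of one side length $r$ for which $w_1\le w_2$, the other case being symmetric. Every line meets $O(1/r)$ of them, so those with $w_1(Q)\le\delta^2$ contribute $\lesssim\delta^2m/r\le m/\lambda$. The others fall into $\lessapprox1$ families $\cQ$ on which
\[
\kappa r^\sigma<w_1(Q)\le2\kappa r^\sigma,\qquad\lambda r^\sigma<w_2(Q)\le2\lambda r^\sigma
\]
for some $\kappa\le2\lambda$.

Fix such a family and a point $q\in\spt\omega_2$. By transversality, each line $\ell_p$ with $p\in S_1$ meets $O(1)$ squares of $\cQ(q)$. So if a square $Q'$ of side $r'\ge r$ contains $N\ge1$ squares of $\cQ(q)$, then by \eqref{eq:stop},
\[
N\kappa r^\sigma\lesssim w_1(Q')\le2\lambda(r')^\sigma .
\]
Thus $\cQ(q)$ is a Katz--Tao $(r,\sigma,O(\lambda/\kappa))$-set. Lemma~\ref{weighted}, applied to $\omega_2$ at scale $r$, gives
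\[
\lambda r^\sigma|\cQ|\le\int|\cQ(q)|\,d\omega_2(q)\lessapprox\big(\lambda\kappa^{-1}r^\sigma m\big)^{1/3}|\cQ|^{2/3}.
\]
Cubing and rearranging, we get $\sum_{Q\in\cQ}w_1(Q)w_2(Q)\le4\kappa\lambda r^{2\sigma}|\cQ|\lessapprox m/\lambda$. This proves \eqref{eq:weak}.

For fixed $p\in S_1$, the part of $\ell_p$ above an interval $J\in\cD_\delta$ meets $O(1)$ squares of side $\delta$. Summing over the squares $Q$ of that side,
\[
\sum_J\omega_2\{q:a(p,q)\in J\}^2\lesssim\sum_Qw_2(Q)\,\omega_2\{q:z(p,q)\in Q\}\le\delta^\sigma\int M(z(p,q))\,d\omega_2(q).
\]
Now integrate in $p$, and use \eqref{eq:weak} together with $\|\omega_1\|\|\omega_2\|\le m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pinned}]
Since $\|\Pi_p\|\le4$, it suffices to show for each dyadic $r\in[\delta,1]$ that
\begin{equation}\label{eq:coll}
\int(\Pi_p\times\Pi_p)\{|u-u'|\le r\}\,d\omega(p)\lessapprox r^\sigma\|\omega\|.
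\end{equation}
Suppose that the pinned products of $(x,y),(x',y')\in W_p$ differ by at most $r$. Dividing by $|x-x_0||x'-x_0|\ge1$ gives
\[
|a(p,q)-a(p,q')|\le r,\qquad\text{where }q=(x',y),\ q'=(x,y').
\]
Exchanging $x$ and $x'$ preserves $\omega|_{W_p}\times\omega|_{W_p}$, because $\omega|_{W_p}$ is a product measure. So the left side of \eqref{eq:coll} is at most
\[
3\int\sum_{J\in\cD_r}\omega\{q\in W_p:a(p,q)\in J\}^2\,d\omega(p).
\]
For each dyadic square $S_1$ of side $\frac14$, the set $\bigcup_{p\in S_1}W_p$ is covered by $O(1)$ squares $S_2$ as in Lemma~\ref{triples}, and each $S_2$ arises from $O(1)$ squares $S_1$. Applying that lemma at scale $r$ and summing proves \eqref{eq:coll}.
\end{proof}

\section{The induction step}

The quantity that behaves well under induction is a mean square.

\begin{proposition}\label{meansquare}
Assume that $\eta\le s_n$ and $\eta\le2\min_js_j$, and put $\gamma=3^{2-n}\eta$. Let $\mu_1$ be a finite measure on $[-4,4]$, and for $j\ge2$ let $\mu_j$ be a $(\delta,s_j)$-Frostman measure on $[1,2]$. Then
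\[
G:=\int|\widehat{\mu}_1(x_2\cdots x_n/\delta)|^2\,d\mu_2(x_2)\cdots d\mu_n(x_n)\lessapprox\delta^\gamma I_{s_1}^\delta(\mu_1).
\]
\end{proposition}

Pinned products enter through the following inequality.

\begin{lemma}\label{cube}
Let $\mu,\nu$ be finite measures and $\omega=\mu\times\nu$. For $p=(x_0,y_0)$, let $U_p$ be the image of $\omega$ under $(x,y)\mapsto(x-x_0)(y-y_0)$. Then for all $\zeta\in\R$,
\[
\Big(\int|\widehat\mu(\zeta y)|^2\,d\nu(y)\Big)^3\le\|\mu\|^3\int|\widehat U_p(\zeta)|^2\,d\omega(p).
\]
\end{lemma}

\begin{proof}
Let $T\colon L^2(\mu)\to L^2(\nu)$ have kernel $\ee(\zeta xy)$. The left side is $\|T1\|^6\le\|\mu\|^3\|T\|^6$, and $\|T\|^3=\|TT^*T\|$ is at most the Hilbert--Schmidt norm of $TT^*T$. The kernel of that operator is
\[
\iint\ee\big(\zeta(xy_0-xy+x_0y)\big)\,d\mu(x)\,d\nu(y)=\ee(\zeta x_0y_0)\,\overline{\widehat U_p(\zeta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{meansquare}]
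The case $n=2$ is Proposition~\ref{base}. Let $n\ge3$, and write $s=s_1$, $t=s_2$, $\omega=\mu_1\times\mu_2$ and $\rho=\mu_3\ff\cdots\ff\mu_n$. The hypotheses give
\[
s+t\le s_1+\dots+s_{n-1}\le1,\qquad3\gamma\le\eta\le2\min\{s,t\}.
\]
The $n-1$ exponents $s+t,s_3,\dots,s_n$ also satisfy the hypotheses, with the same $\eta$ and with $3\gamma$ in place of $\gamma$.

By Lemma~\ref{split} and Cauchy--Schwarz, it suffices to prove $G\lessapprox\delta^\gamma\|\mu_1\|$ when $\mu_1$ is $(\delta,s)$-Frostman and supported in a unit interval. Then $\|\omega\|,\|\rho\|\le1$. By H\"older's inequality and Lemma~\ref{cube}, it remains to show that
\begin{equation}\label{eq:goal}
\iint|\widehat U_p(z/\delta)|^2\,d\rho(z)\,d\omega(p)\lessapprox\delta^{3\gamma}.
\end{equation}
We split the integral defining $\widehat U_p$ into the regions
\[
\alpha<|x-x_0|\le2\alpha,\qquad\beta<|y-y_0|\le2\beta,
\]
where $\alpha,\beta\le\frac12$ are dyadic and $\alpha\beta\ge\delta$, and a remainder. There are $\lessapprox1$ pieces, so we may treat them separately.

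On the remainder, $|x-x_0||y-y_0|<4\delta$. It is covered by the rectangles $\{|x-x_0|\le2^k\delta,\ |y-y_0|\le2^{3-k}\}$ with $1\le2^k\le2/\delta$, each of measure $\lesssim\delta^{\min\{s,t\}}$. Its contribution to \eqref{eq:goal} is therefore $\lessapprox\delta^{2\min\{s,t\}}\le\delta^{3\gamma}$.

Now fix $\alpha,\beta$, and put $\delta'=\delta/(\alpha\beta)\le1$ and $b=\alpha^s\beta^t$. Let $\omega'$ be $b^{-1}$ times the image of $\omega$ under $p=(x,y)\mapsto p'=(x/\alpha,y/\beta)$. It is the product of a $(\delta',s)$-Frostman measure and a $(\delta',t)$-Frostman measure. Let $\Pi'_{p'}$ be the measures of Lemma~\ref{pinned} formed from $\omega'$. The piece of $\widehat U_p(z/\delta)$ under consideration equals $b\,\widehat{\Pi'_{p'}}(z/\delta')$. By the induction hypothesis at scale $\delta'$, and then Lemma~\ref{pinned}, it contributes
\begin{align*}
b^3\iint|\widehat{\Pi'_{p'}}(z/\delta')|^2\,d\rho(z)\,d\omega'(p')&\lessapprox b^3(\delta')^{3\gamma}\int I_{s+t}^{\delta'}(\Pi'_{p'})\,d\omega'(p')\\
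&\lessapprox b^3(\delta')^{3\gamma}\|\omega'\|\le\alpha^{2s-3\gamma}\beta^{2t-3\gamma}\delta^{3\gamma}\le\delta^{3\gamma}.
\end{align*}
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\xi=1/\delta\ge1$ and $s_1\le\dots\le s_n$. Consider first measures on $[1,2]$.

Suppose that the exponents satisfy the hypotheses of Proposition~\ref{meansquare}. Decompose $\mu_2,\dots,\mu_n$ by Lemma~\ref{split}. By Cauchy--Schwarz and the proposition, a choice of one term $c_j\nu_j$ from each $\mu_j$ contributes
\[
\lessapprox\big(\delta^\gamma I^\delta_{s_1}(\mu_1)\big)^{1/2}\prod_{j\ge2}c_j\|\nu_j\|^{1/2}\lesssim\delta^{\gamma/2}\prod_{j\ge1}I_{s_j}^\delta(\mu_j)^{1/2}.
\]
So in this special case \eqref{eq:main} holds for all $\tau<\eta/(2\cdot3^{n-2})$. This covers $n=2$, where $\eta\le s_1$. For $n\ge3$ we use induction on $n$ and distinguish three cases.

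If $s_1\le\frac23\eta$, then $s_2+\dots+s_n-1\in[\eta/3,\eta)$, so omitting $s_1$ does not decrease $\tau_0$. Apply the result for $\mu_2,\dots,\mu_n$ at the frequencies $\xi x_1\in[\xi,2\xi]$ and integrate in $x_1$. This gives \eqref{eq:main}, because $I_s^{\delta/2}\le2I_s^\delta$ and $\|\mu_1\|^2\le I^\delta_{s_1}(\mu_1)$.

If $s_1>\frac23\eta$ and $\eta\le s_n$, the special case applies directly.

If $s_1>\frac23\eta$ and $\eta>s_n$, lower $s_1$ to $s_1'=s_1+s_n-\eta$, which does not increase the energy. The new value of $\eta$ is $s_n$, and $2s_1'-s_n\ge3s_1-2\eta>0$. So the special case applies, and it gives all exponents below $s_n/(2\cdot3^{n-2})>\eta/3^{n-1}$.

Finally, let the measures live on $[-1,1]$, assume $\tau<s_1/2$, and write $E_j=I^\delta_{s_j}(\mu_j)$. An interval of length $r\ge\delta$ has $\mu_j$-measure at most $(r^{s_j}E_j)^{1/2}$. We may therefore discard the part of each $\mu_j$ in $[-2\delta,2\delta]$. Split the rest over the intervals $\pm(\alpha_j,2\alpha_j]$, with $\alpha_j\in[\delta,\frac12]$ dyadic, and dilate each piece to $[1,2]$. The frequency becomes $\pm\xi'$, where $\xi'=\xi\alpha_1\cdots\alpha_n$. If $\xi'\ge1$, the $j$th dilated piece has energy at most $\alpha_j^{s_j}E_j$ at scale $1/\xi'$. So the contribution of these pieces is
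\[
\lesssim(\xi')^{-\tau}\prod_j(\alpha_j^{s_j}E_j)^{1/2}=\xi^{-\tau}\prod_j\alpha_j^{s_j/2-\tau}E_j^{1/2}.
\]
If $\xi'<1$, the same bound follows from the masses of the pieces. The sums over the $\alpha_j$ converge, which completes the proof.
\end{proof}

\section{Non-concentrated sets of algebraic integers}

We turn to Theorem~\ref{second}. The conjugates of an element $x$ of a totally real field of degree $d$ are written $x^{(1)},\dots,x^{(d)}$. We use the following theorem of Martinet \cite{Mar}, together with a count of units; see \cite[Theorem 3.2, Lemmas 3.1 and 3.5]{BSSZ}.

\begin{thm}\label{fields}
There are an absolute constant $C_0$ and totally real fields of arbitrarily large degree $d$ with discriminant $\Delta\le C_0^d$. For every $Y\ge1$, such a field has at least $Y^{d-1}d^{-1/2}C_0^{-d}$ units $u$ with $\big|\log|u^{(i)}|\big|\le Y$ for all $i$.
\end{thm}

Fix one of these fields, with $d$ large. Its ring of integers $\cO$ embeds in $\R^d$ as a lattice of covolume $\Delta^{1/2}$, and
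\begin{equation}\label{eq:norm}
\prod_i|x^{(i)}|\ge1,\qquad x\in\cO\setminus\{0\}.
\end{equation}
In this section, $C$ is an absolute constant that may change from line to line.

\subsection{Units}
We first show that, in at least one embedding, the units carry a Frostman measure.

\begin{lemma}\label{units}
For every $h\ge1$ there are $Y,C_h\ge1$ and $\alpha>0$ such that the following holds if $d$ is large. After renumbering the embeddings, there is a random totally positive unit $u$, with the same distribution as $1/u$, such that $|\log u^{(i)}|\le Y$ for all $i$, $|\log u^{(1)}|\le\frac1{10}$, and
\begin{equation}\label{eq:unitfrost}
\mathbb P(u^{(1)}\in I)\le C_h\max\{|I|^\alpha,e^{-hd}\}\quad\text{for all intervals }I.
\end{equation}
\end{lemma}

\begin{proof}
Squaring the units of Theorem~\ref{fields}, we find $Y_0=Y_0(h)\ge1$ and a set $U$ of more than $e^{2hd}$ totally positive units with $|\log u^{(i)}|\le Y_0$ for all $i$. Fix an integer $b$ with $2^b>e^{Y_0}$, and define $\alpha$ by $2^{b\alpha}=e^h$. Put $x_i(u)=2^{-b}u^{(i)}\in(0,1)$. By \eqref{eq:norm},
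\begin{equation}\label{eq:sep}
\prod_i|x_i(u)-x_i(v)|\ge2^{-bd}\quad\text{for distinct }u,v\in U.
\end{equation}
Call a dyadic subinterval of $[0,1)$ \emph{admissible} if its length is at least $2^{-bd}$.

Suppose that every set $x_i(U)$ has a cover $\mathcal C_i$ by disjoint admissible intervals with $\sum_{I\in\mathcal C_i}|I|^\alpha\le e^{-h}$. All these intervals have length at most $2^{-b}$. For $u\in U$, let $I_i(u)\in\mathcal C_i$ contain $x_i(u)$. Let $j=j(u)\le d$ be the first index with
\[
|I_1(u)|\cdots|I_j(u)|\le2^{-bd}.
\]
This product is at least $2^{-2bd}$. By \eqref{eq:sep}, the word $(I_1(u),\dots,I_j(u))$ determines $u$. By the choice of $j$, no word is a proper initial segment of another.

Choose intervals from $\mathcal C_1,\dots,\mathcal C_d$ independently, giving each $I$ probability at least $|I|^\alpha$. The events that the chosen sequence begins with the word of $u$ are disjoint. As in Kraft's inequality, it follows that
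\[
1\ge\sum_{u\in U}\prod_{i\le j(u)}|I_i(u)|^\alpha\ge|U|e^{-2hd}>1 .
\]
So some $x_i(U)$ has no such cover, and we renumber so that $i=1$.

Frostman's lemma, on the finite tree of admissible intervals, now gives a random element $v$ of $U$ with $\mathbb P(x_1(v)\in I)\le e^h|I|^\alpha$ for all admissible $I$. Since $2^{-bd\alpha}=e^{-hd}$, this implies \eqref{eq:unitfrost} for $v$. Condition $\log v^{(1)}$ to lie in an interval of length $\frac1{10}$ having probability at least $1/(21Y_0)$, and let $u$ be the quotient of two independent copies of the result. These operations only change $C_h$, and we may take $Y=2Y_0$.
\end{proof}

\subsection{Integers in boxes}
The next two lemmas hold for any numbering of the embeddings. For $L\in(0,\infty)^d$, write
\[
B(L)=\{x\in\cO\setminus\{0\}:|x^{(i)}|\le L_i\text{ for all }i\},\qquad w_L(x)=\prod_i\Big(1-\frac{|x^{(i)}|}{L_i}\Big)_+ .
\]

\begin{lemma}\label{boxes}
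Let $V=L_1\cdots L_d$. Then $|B(L)|\le2^dV$. Moreover, for every $Z\in\cO$ the sum
\[
S(Z)=\sum_{\theta\in\cO}w_L(\theta)\,\ee(\theta^{(1)}Z^{(1)})
\]
is non-negative, and $S(Z)\ge(3C_0)^{-d}V$ if $|Z^{(i)}|\le1/(2L_i)$ for all $i\ge2$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, the first conjugates of the elements of $B(L)\cup\{0\}$ are separated by $\prod_{i\ge2}(2L_i)^{-1}$. This gives the first claim.

As a function on $\R^d$, $w_L$ has Fourier transform
\[
\widehat w_L(y)=V\prod_i\Big(\frac{\sin\pi L_iy_i}{\pi L_iy_i}\Big)^2\ge0.
\]
Poisson summation applies, since $w_L$ is continuous and compactly supported and $\widehat w_L\ge0$. It gives
\[
S(Z)=\Delta^{-1/2}\sum_{y\in\cO^*}\widehat w_L\big(y+(Z^{(1)},0,\dots,0)\big)\ge0,
\]
where $\cO^*$ is the dual lattice. Traces of algebraic integers are integers, so $-Z\in\cO^*$. Under the stated condition, the term $y=-Z$ alone contributes at least $\Delta^{-1/2}(2/\pi)^{2d}V$.
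\end{proof}

The following set takes the place of the arithmetic progression in Example~\ref{ex:gp}. Recall that two integers are \emph{associates} if their quotient is a unit.

\begin{lemma}\label{progression}
There is an absolute constant $C_1\ge e$ with the following property. For every $N_0\ge C_1^d$ there are $N\in[C_1^{-d}N_0,N_0]$ and a set $P\subset\cO$ of at least $C_1^{-d}N$ pairwise non-associate elements, such that every $a\in P$ satisfies $a^{(1)}\in[N,\frac32N]$ and $|a^{(i)}|\le1$ for $i\ge2$.
\end{lemma}

\begin{proof}
Let $L=(N_0,1,\dots,1)$. Lemma~\ref{boxes} with $Z=0$ gives $|B(L)|\ge C^{-d}N_0$. Sort the elements of $B(L)$ into classes according to the integers $k_i=\lfloor\log(L_i/|a^{(i)}|)\rfloor\ge0$, and write $|k|=\sum_ik_i$. Since $\sum_ke^{-|k|/2}\le3^d$, some class has at least $C^{-d}e^{-|k|/2}N_0$ elements. By Lemma~\ref{boxes} it has at most $2^de^{-|k|}N_0$ elements. Hence $e^{|k|}\le C^d$, and the class has at least $C^{-d}N_0$ elements.

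The quotient of two associates in this class lies in $B(e,\dots,e)$, which has at most $(2e)^d$ elements. Keep one element from each set of associates, and change signs so that $a^{(1)}>0$. At least $C^{-d}N_0$ elements remain. Their first conjugates lie in $(N',eN']$, where $N'=N_0e^{-k_1-1}$. A third of them lie in $[N,\frac32N]$ for some $N\in\{N',\frac32N',\frac94N'\}$.
\end{proof}

\section{An exponential upper bound for the exponent}

Fix $h=3+\log C_1$, and let $u$ be given by Lemma~\ref{units}. The constants $Y,C_h,\alpha$ are now absolute, and $C$ again denotes a varying absolute constant.

\subsection{A large Fourier coefficient}

\begin{lemma}\label{coefficient}
There is an absolute constant $C_2$ such that the following holds. Let $a$ be a random element of $\cO$, independent of $u$, with $|a^{(i)}|\le1$ for $i\ge2$. Let $X$ be the product of $n$ independent copies of $au$. Let $m\ge2$ be an integer and $T=\log m+\sqrt{n\log m}$. Then there is $\zeta\in[e^{Td},e^{C_2Td}]$ with
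\[
|\E\,\ee(\zeta X^{(1)})|\ge e^{-C_2Td/m}.
\]
\end{lemma}

\begin{proof}
Let $Z=X_1+\dots+X_m-X_{m+1}-\dots-X_{2m}$, where the $X_l$ are independent copies of $X$. Fix $i\ge2$. We have $|X_l^{(i)}|\le e^{R_l}$, where $R_l$ is a sum of $n$ independent symmetric variables with values in $[-Y,Y]$. Thus $\E e^{\beta R_l}\le e^{n\beta^2Y^2/2}$, and Jensen's inequality gives
\[
\E\max\{0,R_1,\dots,R_{2m}\}\le\inf_{\beta>0}\Big(\frac{\log(2m+1)}{\beta}+\frac{n\beta Y^2}{2}\Big)=Y\sqrt{2n\log(2m+1)}.
\]
Let $k_i$ be the least integer $\ge2T$ with $|Z^{(i)}|\le\frac12e^{k_i}$. Since $T\ge1$, the last bound shows that $\E k_i\le CT$.

By Markov's inequality, $k_2+\dots+k_d\le CTd$ with probability at least $\frac12$. There are at most $2^{CTd+d}$ vectors of non-negative integers satisfying this inequality. So one of them occurs with probability $p\ge e^{-CTd}$. From now on $(k_2,\dots,k_d)$ denotes this fixed vector.

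Put $L_i=e^{-k_i}$ for $i\ge2$, and choose $L_1$ so that $V=L_1\cdots L_d=2(3C_0)^d/p$. By Lemma~\ref{boxes},
\[
\sum_{\theta\in\cO}w_L(\theta)\,|\E\,\ee(\theta^{(1)}X^{(1)})|^{2m}=\E S(Z)\ge p(3C_0)^{-d}V=2 .
\]
The term $\theta=0$ equals $1$, and at most $2^dV\le e^{CTd}$ other terms are non-zero. Hence some $\theta\in B(L)$ satisfies $|\E\,\ee(\theta^{(1)}X^{(1)})|^{2m}\ge e^{-CTd}$. Take $\zeta=|\theta^{(1)}|$. Then $\zeta\le L_1\le e^{CTd}$, and \eqref{eq:norm} gives $\zeta\ge e^{k_2+\dots+k_d}\ge e^{Td}$.
\end{proof}

\subsection{Proof of Theorem~\ref{second}}
Put
\[
m=\Big\lfloor\exp\Big(\frac{c_0}{ns^2}\Big)\Big\rfloor,
\]
where $c_0>0$ is an absolute constant with $C_2(c_0+\sqrt{c_0})\le1$. Example~\ref{ex:ap} gives $\tau_n^*(s)\le\min\{\eta,1\}$, so we may assume that $1/(ns^2)$ exceeds any given absolute constant. In particular $m\ge2$. Since $1/(ns^2)<1/s$, we may also assume that $s$ is small, and that $s\le\alpha$. The choice of $c_0$ gives
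\begin{equation}\label{eq:T}
C_2T\le1/s<n .
\end{equation}
We keep $n$ and $s$ fixed and verify \eqref{eq:crit} as $d\to\infty$. Let $\eta_0=1/(2\log C_1)\le\frac12$.

\medskip
\noindent\underline{Case 1: $\eta\ge\eta_0$.}
Let $\mu$ be the distribution of $e^{1/10}u^{(1)}\in[1,2]$. Take $\zeta$ from Lemma~\ref{coefficient} with $a=1$, and put $\xi=e^{-n/10}\zeta$. Then $\xi\to\infty$ as $d\to\infty$, and
\[
|(\mu\ff\cdots\ff\mu)^\wedge(\xi)|\ge e^{-C_2Td/m}\ge\zeta^{-C_2/m}\gtrsim\xi^{-C_2/m}.
\]
By \eqref{eq:T}, $\xi^{-s}\ge e^{-d}$. So \eqref{eq:unitfrost} gives $\mu(I)\lesssim|I|^s$ for $1/\xi\le|I|\le1$. Hence $\tau_n^*(s)\le C_2/m$, which proves the theorem in this case.

\medskip
\noindent\underline{Case 2: $\eta<\eta_0$.}
Apply Lemma~\ref{progression} with $N_0=e^{d/\eta}$, so that
\begin{equation}\label{eq:N}
e^{d/2}\le N^\eta\le e^d .
\end{equation}
Let $a$ be uniform on $P$ and independent of $u$. Let $\mu$ be the distribution of $e^{1/10}(au)^{(1)}/N\in[1,2]$. Take $\zeta$ from Lemma~\ref{coefficient} and put $\xi=e^{-n/10}N^n\zeta$. By \eqref{eq:T}, $N^n\le\xi\le(Ne^d)^n$ for large $d$. Using also \eqref{eq:N},
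\[
|(\mu\ff\cdots\ff\mu)^\wedge(\xi)|\ge e^{-nd/m}\ge N^{-2n\eta/m}\ge\xi^{-2\eta/m}.
\]

It remains to check that $\mu(I)\lesssim r^s$ for intervals $I$ of length $r\in[1/\xi,1]$. The product $au$ determines $a$ and $u$, because the elements of $P$ are not associates. By \eqref{eq:norm}, the atoms of $\mu$ are separated by $r_0=(2e^Y)^{-d}/N$.

If $r<r_0$, then $I$ contains at most one atom. By \eqref{eq:unitfrost}, the choice of $h$, and \eqref{eq:N},
\[
\mu(I)\lesssim\frac{e^{-hd}}{|P|}\le\frac{e^{-3d}}{N}\le(Ne^d)^{-1-\eta}\le\xi^{-s}\le r^s .
\]

If $r\ge e^{-d/s}$, we condition on $a$. Then \eqref{eq:unitfrost} gives $\mu(I)\lesssim\max\{r^\alpha,e^{-hd}\}\le r^s$.

If $r_0\le r<e^{-d/s}$, we condition on $u$. At most $1+r/r_0\le2r/r_0$ values of $a$ give a point of $I$. So
\[
\mu(I)\le\frac{2r}{r_0|P|}\le C^dr\le C^de^{-d(1-s)/s}r^s\le r^s,
\]
since $s$ is small.

Thus \eqref{eq:crit} holds with $\theta=2\eta/m$, and $\tau_n^*(s)\le2\eta/m$. This completes the proof. \qed

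\begin{thebibliography}{99}

\bibitem{A+} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang and M. M. Wood, \emph{Remarks on the disproof of the unit distance conjecture}, arXiv:2605.20695.

\bibitem{BW} A. Balog and T. D. Wooley, \emph{A low-energy decomposition theorem}, Q. J. Math. 68 (2017).

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{Bo09} J. Bourgain, \emph{Multilinear exponential sums in prime fields under optimal entropy condition on the sources}, Geom. Funct. Anal. 18 (2009).

\bibitem{Bo10} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010).

\bibitem{C+} H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.

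\bibitem{DO} C. Demeter and W. O'Regan, \emph{Incidence estimates for quasi-product sets and applications}, arXiv:2511.15899.

\bibitem{DW} C. Demeter and H. Wang, \emph{Szemer\'edi--Trotter bounds for tubes and applications}, Ars Inven. Anal. (2025).

\bibitem{ER} G. Elekes and I. Z. Ruzsa, \emph{Few sums, many products}, Studia Sci. Math. Hungar. 40 (2003).

\bibitem{GM} L. Guth and J. Maynard, \emph{New large value estimates for Dirichlet polynomials}, arXiv:2405.20552.

\bibitem{Mac} S. Macourt, \emph{Incidence results and bounds of trilinear and quadrilinear exponential sums}, arXiv:1707.08268.

\bibitem{Mar} J. Martinet, \emph{Tours de corps de classes et estimations de discriminants}, Invent. Math. 44 (1978).

\bibitem{OSS} T. Orponen, N. de Saxc\'e and P. Shmerkin, \emph{On the Fourier decay of multiplicative convolutions}, arXiv:2309.03068.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, J. Amer. Math. Soc. 39 (2026).

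\bibitem{OSW} T. Orponen, P. Shmerkin and H. Wang, \emph{Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem}, Geom. Funct. Anal. 34 (2024).

\bibitem{PS} G. Petridis and I. E. Shparlinski, \emph{Bounds on trilinear and quadrilinear exponential sums}, arXiv:1604.08469.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{WW} H. Wang and S. Wu, \emph{Two-ends Furstenberg estimates in the plane}, arXiv:2509.21869.

\end{thebibliography}

\end{document}
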